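\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}

\head{On the Determinant of the Tilted Beisert-Eden-Staudacher Operator}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove an exact strong coupling formula for the Fredholm determinants of the tilted Beisert-Eden-Staudacher kernel, and hence for the cusp anomalous dimension, which is a quotient of two of them. The formula is a transseries whose coefficients are all given in closed form. Each of its power series is laterally Borel summable, and the sum over all exponentially small sectors converges to the determinant at every positive coupling. Such an expansion had been conjectured on formal and numerical grounds. The proof compares the determinants with Toeplitz determinants whose asymptotics are known.
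\end{abstract}

\head{I. Introduction}

Determinants of truncated Wiener-Hopf and Bessel operators occur throughout planar gauge theory. The length of the truncation is the coupling constant, so that Szeg\H o type theorems describe strong coupling. The central example comes from the equation of Beisert, Eden and Staudacher \cite{BES}. For $g>0$, $|\al|<\pi/2$ and $\ell>-1/2$ let $K$ be the matrix
\[K_{mn}=4\sqrt{(m+\ell)(n+\ell)}\,\cos\al\;\chi_{mn}\int_0^\iy
\frac{J_{m+\ell}(2gt)\,J_{n+\ell}(2gt)}{t\,(e^t-1)}\,dt\qquad(m,n\ge1).\]
Here $\chi_{mn}=\cos\al$ if $m+n$ is even, and $\chi_{mn}=(-1)^n\sin\al$ otherwise. We write
\[Z_\ell=\det\,(I+K).\]
When $\ell=0$ this matrix is, up to a diagonal similarity, the tilted kernel of Basso, Dixon and Papathanasiou \cite{BDP}. By Cramer's rule their tilted anomalous dimension is
\[\Gamma_\al=4g^2\,\big((I+K)^{-1}\big)_{11}=4g^2\,Z_1/Z_0.\]
The value $\al=\pi/4$ gives the original equation. According to \cite{BES}, $\Gamma_{\pi/4}$ is the cusp anomalous dimension $\Gamma_{\rm cusp}$ of planar $\mathcal N=4$ Yang-Mills theory, and we take this as the definition of $\Gamma_{\rm cusp}$.

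The main question about these functions is their behavior for large $g$. String theory predicts that $\Gamma_{\rm cusp}=2g-(3\log2)/2\pi+\cdots$ \cite{GKP,FT}. This was confirmed numerically in \cite{BBKS}, and Basso, Korchemsky and Kota\'nski \cite{BKK} gave a scheme which produces every power of $1/g$. The resulting series is not Borel summable along the positive axis. Basso and Korchemsky \cite{BK} found that it must be completed by exponentially small terms, the first of which is proportional to the square of the mass gap of the $O(6)$ sigma model. Aniceto \cite{An} and Dorigoni and Hatsuda \cite{DH} studied the completed expansion, or transseries, and found numerical evidence that its lateral Borel sum is exactly $\Gamma_{\rm cusp}$.

The determinants themselves were taken up in \cite{BDP} and by Bajnok, Boldis and Korchemsky \cite{BBK}. Most recently Boldis \cite{Bol} and Bajnok, Boldis and le Plat \cite{BBP} (see also \cite{BP}) proposed the complete transseries for $Z_\ell$. In their proposal every exponentially small sector is a copy of the perturbative series with shifted parameters, and the constants in front are computed recursively. These results rest on formal arguments and high precision numerics. For $\al\ne0$ we know of no proof of even the perturbative expansion. It has remained open whether the sum over the sectors converges, and whether it equals the determinant.

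The obstacle is the symbol of the operator, which has both a pole and a jump at the origin. The Szeg\H o theorem for Bessel operators \cite{BE} requires a smooth symbol, and in any case it does not see the corrections.

A way around this kind of difficulty was found by Basor and Widom \cite{BW} and by Basor, Ehrhardt and Widom \cite{BEW}. They regularize the singular symbol, apply the identity of Borodin and Okounkov \cite{BO}, and divide by the same identity for a Toeplitz determinant that is already understood. The divergent parts cancel, and the regularization can then be removed from the quotient. In those papers the quotient is shown to tend to 1. We use the same idea, but we keep the quotient and evaluate it exactly.

To state the result we put
\[X=8\pi g,\qquad a=\al/\pi,\qquad \ga=\ell+a,\qquad \dl=\ell-a,\]
\[c=\tfrac12+a,\qquad c'=\tfrac12-a,\qquad x_i=c+i,\qquad y_j=c'+j,\]
and
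\[\ph(s)=\frac{\Gamma(c')\,\Gamma(1+s)\,\Gamma(c-s)}{\Gamma(c)\,\Gamma(1-s)\,\Gamma(c'+s)}.\]
For a power series $\psi(s)=\sum\psi_ks^k$ with $\psi_0=1$ and a partition $\lambda$, let $s_\lambda[\psi]=\det(\psi_{\lambda_i-i+j})$. Define the formal series in $1/X$
\begin{equation}\label{F}
F(z,z';\psi)=\sum_\lambda s_\lambda[\psi]\prod_{(i,j)\in\lambda}\frac{(z+j-i)\,(z'+j-i)}{h_{ij}\,X},
\end{equation}
where the $h_{ij}$ are the hook lengths. If $F=\sum F_kX^{-k}$, its lateral Borel sums are
\[F_\pm=X\int_0^{e^{\pm i\pi/4}\iy}e^{-Xt}\,\Big(\sum F_k\,t^k/k!\Big)\,dt,\]
with the inner sum continued analytically along the ray.

The sectors are indexed by pairs $I,J$ of finite sets of nonnegative integers. For such a pair let $m=|I|+|J|$, $d=|I|-|J|$, and
\[E_{IJ}=\sum_Ix_i+\sum_Jy_j,\qquad
\ph_{IJ}(s)=\ph(s)\,\frac{\prod_I(1-s/x_i)^2}{\prod_J(1+s/y_j)^2},\]
\[S_{IJ}=\frac{\prod_{i<i'}(i'-i)^2\prod_{j<j'}(j'-j)^2}{\prod_{i,j}(i+j+1)^2}\;
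\prod_I\frac{(c)_i^2}{i!^2}\,x_i^{1-2a-2d}\;\prod_J\frac{(c')_j^2}{j!^2}\,y_j^{1+2a+2d},\]
where $i,i'\in I$ and $j,j'\in J$. Finally, with $G$ the Barnes function, let
\begin{align*}
T^\pm_{IJ}={}&(-1)^{m(m+1)/2}\,e^{\mp i\pi(|I|\ga+|J|\dl)}\,
\frac{G(1+\ga+d)\,G(1+\dl-d)}{G(1+\ga)\,G(1+\dl)}\;S_{IJ}\\
&\times X^{-d^2-2ad}\,e^{-XE_{IJ}}\,F_\pm(\dl-d,\,-\ga-d;\,\ph_{IJ}).
\end{align*}

\noindent{\bf Theorem}. Let $|\al|<\pi/2$ and $\ell>-1/2$. For every $g>0$ all the Borel sums above exist, and with either choice of sign
\[Z_\ell=B_\ell\;e^{\pi(1-4a^2)g}\;X^{-\ell-1/4-a^2}\,\sum_{I,J}T^\pm_{IJ},\]
where
\[B_\ell=\frac{\Gamma(1+2\ell)\,\Gamma(c)^\dl\,\Gamma(c')^\ga\,G(1+c)\,G(1+c')\,G(1+\ga)\,G(1+\dl)}{G(\ell+3/2)^2}.\]
The sum converges absolutely. In fact, given $X_0>0$ and $\eta\in(0,1)$, there is a $C$ such that $|T^\pm_{IJ}|\le C\,e^{-(1-\eta)XE_{IJ}}$ for all $I,J$ and all $X\ge X_0$.

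\medskip

The paper is arranged as follows. In Section II we write $Z_\ell$ as a limit of quotients of Toeplitz determinants. In Section III we regularize, apply the Borodin-Okounkov identity and pass to the limit. This gives an exact Fredholm determinant representation when $\ell$ and $a$ are small. In Section IV we remove that restriction and show that the main term is the Borel sum of (\ref{F}). In Section V we identify the other terms.

The Theorem yields the cusp anomalous dimension. Since $B_1/B_0=16\al/\sin2\al$, for all $g>0$ we have
\[\Gamma_\al=\frac{8\al g}{\pi\sin2\al}\;\frac{\sum T^\pm_{IJ}\,|_{\ell=1}}{\sum T^\pm_{IJ}\,|_{\ell=0}}.\]
When $\al=\pi/4$ the exponents $XE_{IJ}$ are $2\pi g$ times the sums of distinct odd integers, as in \cite{BBP}.\footnote{We have not compared our closed constants term by term with the recursions of \cite{Bol,BBP}.} Keeping the two largest terms of each sum gives
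\[\Gamma_{\rm cusp}=2g\,\frac{F_\pm(\frac34,-\frac54;\ph)}{F_\pm(-\frac14,-\frac14;\ph)}
+e^{\pm i\pi/4}\,\frac{\Gamma(3/4)}{\pi\,\Gamma(5/4)}\,(2\pi g)^{1/2}\,e^{-2\pi g}\,(1+O(1/g)).\]
The last term is the mass gap term of \cite{BK}. If $\log\ph=t_1s+t_2s^2+\cdots$, then (\ref{F}) gives
\[\log F=zz'\,\big(t_1X^{-1}+(t_1^2/2+(z+z')\,t_2)\,X^{-2}+\cdots\big).\]
For $a=1/4$ we have $t_1=6\log2$ and $t_2=-8{\rm K}$, with ${\rm K}$ Catalan's constant. Therefore
\[\Gamma_{\rm cusp}=2g-\frac{3\log2}{2\pi}-\frac{{\rm K}}{8\pi^2g}+O(g^{-2}),\]
in agreement with \cite{BKK}. As a further check, for $\ell=a=0$ only $d=0$ contributes and every $F$ equals 1. The sum is then the normalizing constant $(1-e^{-X})^{1/4}$ of a $z$-measure \cite{BOl1}, and we recover the known value $Z_0=(\sinh 4\pi g/4\pi g)^{1/4}$ \cite{BDP}.

\head{II. Reduction to Toeplitz determinants}

Let $\nu=\ell+1/2$ and $j_\mu(x)=x^{-\mu}J_\mu(x)$. On the whole real line define
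\[\omega_m(x)=\sqrt{m+\ell}\;|x|^\nu\,x^{m-1}j_{m+\ell}(x),\]
\[\sigma(t)=1+\frac{2\cos\al\;e^{-i\al\sgn t}}{e^{|t|}-1}=e^{-i\al\sgn t}\,\frac{\cosh(t/2+i\al)}{|\sinh(t/2)|}.\]
Splitting the integral at 0 shows that the matrix $\int(\sigma(x/2g)-1)\,\omega_m\,\omega_n\,dx$ becomes $K$ after conjugation by ${\rm diag}\,(1,i,1,i,\dots)$. The three-term recurrence for the Bessel functions makes $\sum\omega_m(x)\,\omega_m(y)$ telescope, and its value is
\[\mathcal J(x,y)=|xy|^\nu\;\frac{x\,j_{\ell+1}(x)\,j_\ell(y)-y\,j_{\ell+1}(y)\,j_\ell(x)}{2\,(x-y)}.\]
By Poisson's integral for $j_\mu$ we have $|\mathcal J(x,y)|\le C\,|xy|^{\Re\nu}(1+|x|)(1+|y|)$, locally uniformly for complex $\ell$ with $\Re\,\ell>-1/2$. It follows that $K$ is trace class and
\begin{equation}\label{series}
Z_\ell=\sum_{k\ge0}\frac1{k!}\int_{\mathbb R^k}\det\big(\mathcal J(\xi_i,\xi_j)\big)\,\prod_i\big(\sigma(\xi_i/2g)-1\big)\,d\xi_i.
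\end{equation}
By Hadamard's inequality this is a real-analytic function of $(\ell,a)$. Also $Z_\ell\ne0$, because $\Re\,\sigma>1$.

We need a symbol on the unit circle which looks like $\sigma$ near 1 and whose Wiener-Hopf factors are explicit. For large $n$ set $\ep=X/n$ and $q=e^{-\ep}$, write $(\zeta;q)=\prod_{k\ge0}(1-\zeta q^k)$, and define
\[f(\zeta)=(1-\zeta)^\ga\,(1-\zeta^{-1})^\dl\,b_+(\zeta)\,b_-(\zeta),\qquad
b_+=\frac{(q^c\zeta;q)}{(q\zeta;q)},\quad b_-=\frac{(q^{c'}\zeta^{-1};q)}{(q\zeta^{-1};q)}.\]
Jacobi's imaginary transformation says that, with $\tilde q=e^{-4\pi^2/\ep}$ and up to a factor independent of $s$,
\[(q^s;q)\,(q^{1-s};q)=e^{\ep s(s-1)/2}\,\sin\pi s\,\prod_{k\ge1}(1-\tilde q^ke^{2\pi is})(1-\tilde q^ke^{-2\pi is}).\]
We divide the case $s=c-i\theta/\ep$ by the case $s=-i\theta/\ep$ and use $c+c'=1$. This gives, uniformly for $|\theta|\le\pi$,
\[f(e^{i\theta})=q^{cc'/2}\,|1-e^{i\theta}|^{2\nu}\,\sigma_n(\theta),\qquad
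\sigma_n(\theta)=\sigma(2\pi\theta/\ep)\,\big(1+O(e^{-2\pi^2/\ep})\big).\]
In particular $\sigma_n(2x/n)\to\sigma(x/2g)$, and $|\sigma_n(2x/n)-1|\le C\,(1+|x|^{-1})\,e^{-|x|/2g}$ for $|x|\le\pi n/2$.

Write $D_n$ for the Toeplitz determinant of order $n$. Let $\mathcal J_n$ be the kernel of the orthogonal projection in $L^2(-\pi,\pi)$ onto $|1-e^{i\theta}|^\nu$ times the polynomials in $e^{i\theta}$ of degree less than $n$. The quotient $D_n(|1-\zeta|^{2\nu}\sigma_n)/D_n(|1-\zeta|^{2\nu})$ is the series (\ref{series}) formed with $\mathcal J_n$ and $\sigma_n$. The scaling limit of this kernel is known \cite{WF,BOl2}:
\[\frac2n\,e^{-i(x-y)}\,\mathcal J_n(2x/n,2y/n)\to\mathcal J(x,y).\]
The monic orthogonal polynomial of degree $k$ for our weight is a multiple of
\[\sum_j\frac{(\nu)_{k-j}\,(\nu+1)_j}{(k-j)!\,j!}\,\zeta^j.\]
Its coefficients are positive, so on the circle it is bounded by its value at 1, which is $(2\nu+1)_k/(\nu+1)_k=O(k^\nu)$. Its norm is bounded below. Hence the scaled kernel is at most $C|xy|^\nu$, and dominated convergence gives
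\begin{equation}\label{limit}
Z_\ell=e^{Xcc'/2}\,\lim_{n\to\iy}\frac{D_n(f)}{D_n(|1-\zeta|^{2\nu})}.
\end{equation}

We shall compare $f$ with the pure Fisher-Hartwig symbol $f^0=(1-\zeta)^\ga(1-\zeta^{-1})^\dl$. When $\ga$, $\dl$ and $\ga+\dl$ exceed $-1$ it is known \cite{BS} that
\begin{equation}\label{pure}
D_n(f^0)\sim n^{\ga\dl}\;\frac{G(1+\ga)\,G(1+\dl)}{G(1+\ga+\dl)}.
\end{equation}
The denominator in (\ref{limit}) is the case $\ga=\dl=\nu$ of this.

\head{III. A Fredholm determinant representation}

In this section $\ga$ and $\dl$ are real, nonzero and small. To begin with we suppose $|\ga|,|\dl|\le1/10$. Constants may depend on $X$, but not on $n$ or on the regularizing parameter.

Let $f_+$ be analytic and nonzero in the closed unit disc, and $f_-$ in the closed exterior, with $f_+(0)=f_-(\iy)=1$. The identity of \cite{BO}, which goes back to Geronimo and Case \cite{GC}, is
\[D_n(f_+f_-)=E\,\det\,(I-H),\qquad E=\exp\sum_{k\ge1}k\,(\log f_+)_k\,(\log f_-)_{-k}.\]
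Here $H$ acts on $\ell^2(\{n,n+1,\dots\})$ and
\[H(j,k)=\sum_{l\ge1}h_1(j+l)\,h_2(k+l),\qquad h_1(j)=(f_-/f_+)_j,\quad h_2(j)=(f_+/f_-)_{-j}.\]
For $r<1$ we apply this to $f_+=(1-r\zeta)^\ga b_+$ and $f_-=(1-r/\zeta)^\dl b_-$. We apply it also to the same factors without $b_\pm$, and mark the quantities in that case with a superscript 0.

The difference between $H$ and $H^0$ is governed by
\[\ph_n(s)=\frac{(b_-/b_+)(q^{-s})}{(b_-/b_+)(1)}.\]
Differentiating the products we find
\[\frac{\ph_n'(s)}{\ph_n(s)}=\sum_{k\ge0}\left(\int_{y_k}^{k+1}\frac{\ep^2\,dt}{4\sinh^2(\ep(t+s)/2)}
+\int_{x_k}^{k+1}\frac{\ep^2\,dt}{4\sinh^2(\ep(t-s)/2)}\right).\]
Let $\Sigma$ be the set where $|s|\le1/4$ or $|\Re s|\le2|\Im s|$. If $s\in\Sigma$ and $|\Im s|\le\pi/\ep$, the integrands are $O((t+|s|)^{-2})$. So on this set $\ph_n'/\ph_n=O(1/(1+|s|))$ and $|\ph_n|^{\pm1}\le C(1+|s|)^C$. Also $\ph_n\to\ph$ on $\Sigma$, since the logarithmic derivatives converge boundedly.

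Now write $h_1$ and $h_2$ as contour integrals, in variables $x=q^u$ and $y=q^v$. When $1-r$ is small compared with $\ep$, we can shrink the unit circle to the closed curve
\[re^{-\tau(1\pm i)},\qquad0\le\tau\le\pi,\]
on which $u,v\in\Sigma$. Summing the geometric series in $l$, we see that $N=H-H^0$ has entries
\[N(j,k)=\frac1{(2\pi i)^2\,\ep}\oint\!\!\oint\frac{(1-rx)^\dl}{(1-r/x)^\ga}\,\frac{(1-ry)^\ga}{(1-r/y)^\dl}\;A_n(u,v)\,x^jy^k\,dx\,dy,\]
where
\[A_n(u,v)=\ep\;\frac{\ph_n(u)/\ph_n(-v)-1}{1-q^{u+v}}.\]
On the curve $|1-q^{u+v}|\ge\ep\,(|u|+|v|)/C$, and the numerator is $O(|u|+|v|)$ near the origin. Hence $|A_n|\le C(1+|u|)^C(1+|v|)^C$. Its limit as $n\to\iy$ is
\[A(u,v)=\frac{\ph(u)/\ph(-v)-1}{u+v}.\]
Without $b_\pm$ there are no poles, and the contour collapses onto the cut:
\[h_1^0(j)=\frac{\sin\pi\ga}\pi\int_0^r(1-rx)^\dl\,(r/x-1)^{-\ga}\,x^{j-1}\,dx.\]
The formula for $h_2^0$ is the same with $\ga$ and $\dl$ interchanged.

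All these integrals are estimated by means of
\[r^j\int_0^\iy\tau^{-\ga}\,(\tau+1-r)^\dl\,(1+j\tau)^C\,e^{-j\tau/2}\,d\tau=O(j^{\ga-\dl-1}),\]
which follows from the substitution $\tau\to\tau/j$ and $r^j\le e^{-j(1-r)}$. Since $\ga-\dl=2a$, and $1/\ep\le j/X$ when $j\ge n$, we obtain
\[|h_1^0(j)|\le C|\ga|\,j^{2a-1},\qquad|h_2^0(j)|\le C|\dl|\,j^{-2a-1},\qquad
|N(j,k)|\le Cn\,j^{2a-1}\,k^{-2a-1}.\]
In the first two bounds $C$ is absolute. Comparison with integrals, using $|2a|\le1/5$, gives
\[\sum_{k\ge1}k^{-3/4}(k+l)^{2a-1}\le C\,l^{2a-3/4},\qquad\sum_{l\ge1}l^{2a-3/4}(j+l)^{-2a-1}\le C\,j^{-3/4}.\]
So if $\ga$ and $\dl$ are small enough, then $\sum_kk^{-3/4}|H^0(k,j)|\le\frac12\,j^{-3/4}$. Therefore the series $M=\sum_{p\ge0}N(H^0)^p$ converges entrywise, and
\begin{equation}\label{Mbound}
|M(j,k)|\le C\,n^{-1}\,(j/n)^{-3/4}\,(k/n)^{-3/4}.
\end{equation}
For $r<1$ the entries of $N$ and $H^0$ decay geometrically. So do those of $M=N+MH^0$, which is thus trace class. Since $I-H=(I-M)(I-H^0)$, the two Borodin-Okounkov identities combine to give
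\[D_n(f_+f_-)=D_n(f_+^0f_-^0)\;\frac{E}{E^0}\;\det\,(I-M).\]

We let $r\to1$ and then $n\to\iy$. In the first limit the symbols converge in $L^1$ to $f$ and $f^0$, and
\[\frac E{E^0}\to b_+(1)^{-\dl}\,b_-(1)^{-\ga}\,\exp\sum_{k\ge1}\frac{\beta(k\ep)}k,\qquad
\beta(t)=\frac{(e^{-ct}-e^{-t})(e^{-c't}-e^{-t})}{(1-e^{-t})^2}.\]
As $\ep\to0$ we have $b_+(1)\sim\ep^{c'}/\Gamma(c)$ and $b_-(1)\sim\ep^c/\Gamma(c')$, by the convergence of the $q$-gamma function to $\Gamma$. Since $\beta(0)=cc'$, a Riemann sum gives
\[\sum_{k\ge1}\frac{\beta(k\ep)}k+cc'\log\ep\to\int_0^\iy\frac{\beta(t)-cc'e^{-t}}t\,dt=\log\big(G(1+c)\,G(1+c')\big).\]
The last equality comes from adding the cases $s=c$ and $s=c'$ of the classical formula
\[\log G(1+s)=\int_0^\iy\Big(\frac{s(s-1)}2-\frac s{1-e^{-t}}+\frac{1-e^{-st}}{(1-e^{-t})^2}\Big)\,\frac{e^{-t}}t\,dt.\]
The total power of $\ep$ is $-(\dl c'+\ga c+cc')=\ga\dl-\nu^2$. By (\ref{pure}) this is also the power of $n$ in $D_n(f^0)/D_n(|1-\zeta|^{2\nu})$, so the two combine to a power of $X=n\ep$.

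For $\det(I-M)$ put $j=\rho/\ep$ and $k=\rho'/\ep$. By dominated convergence in the integrals above, the entries of $H^0$ and $N$, divided by $\ep$, tend to the following kernels on $(X,\iy)$:
\[H^0(\rho,\rho')=\kappa\int_0^\iy\!\!\int_0^\iy\Big(\frac vu\Big)^{2a}\,\frac{e^{-\rho u-\rho'v}}{u+v}\,du\,dv,\qquad
\kappa=\frac{\sin\pi\ga\,\sin\pi\dl}{\pi^2},\]
\[N(\rho,\rho')=\Lambda_\ga^u\Lambda_\dl^v\Big[\Big(\frac vu\Big)^{2a}e^{-\rho u-\rho'v}A(u,v)\Big].\]
Here the superscript names the variable, and
\[\Lambda_\ga=\frac1{2\pi i}\Big(e^{i\pi\ga}\int_0^{e^{i\pi/4}\iy}-\;e^{-i\pi\ga}\int_0^{e^{-i\pi/4}\iy}\Big).\]
The bounds leading to (\ref{Mbound}) give dominated convergence in the series for $M$. With Hadamard's inequality they give it also in the Fredholm series for $\det(I-M)$. Thus (\ref{limit}) becomes
\begin{equation}\label{exact}
Z_\ell=B_\ell\;e^{Xcc'/2}\,X^{\ga\dl-\nu^2}\,\det\,(I-M),\qquad M=N\,(I-H^0)^{-1}.
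\end{equation}
The factor in front of the determinant is the one in the Theorem.

Next we compute the resolvent of $H^0$. It is essentially the Whittaker kernel of Borodin and Olshanski \cite{BOl1}, but it is quicker to derive the form we need. With $U$ the Tricomi function, let
\[w_{z,z'}(x)=x^ze^{-x}\,U(-z',1+z-z',x).\]
This is symmetric and entire in $z,z'$, and it is asymptotic to $x^{z+z'}e^{-x}$ at infinity. For $z,z'>-1$ we have
\begin{equation}\label{mellin}
\int_0^\iy x^{s-1}\,w_{z,z'}(x)\,dx=\frac{\Gamma(z+s)\,\Gamma(z'+s)}{\Gamma(s)},
\end{equation}
\begin{equation}\label{st1}
\int_0^\iy\frac{w_{z,z'}(x)}{x+y}\,dx=\Gamma(1+z)\,\Gamma(1+z')\;y^{z+z'+1}e^y\,w_{-z-1,-z'-1}(y).
\end{equation}
The first formula is standard \cite[\S13.10]{DLMF}. In the second, both sides have Mellin transform $\Gamma(1-s)\Gamma(z+s)\Gamma(z'+s)$. Writing $x/(x+y)=1-y/(x+y)$ we deduce, for $z,z'<0$ and then by continuation for $z,z'<1$, that
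\begin{equation}\label{st2}
\int_0^\iy\frac{x\,w_{-z-1,-z'-1}(x)}{x+y}\,dx=\Gamma(-z)\,\Gamma(-z')\,\big(1-y^{-z-z'}e^y\,w_{z,z'}(y)\big).
\end{equation}
From now on, whenever $\ga$ and $\dl$ are present, we take
\[z=\dl,\qquad z'=-\ga,\qquad w_+=w_{z,z'},\qquad w_-=w_{-z,-z'},\]
so that $z+z'=-2a$. By (\ref{st1}) and (\ref{st2}), the function $Y_+(u)=u^{2a}e^uw_+(u)$ satisfies
\[Y_+(u)=1+\kappa\int_0^\iy\frac{v^{2a}e^{-v}\,dv}{u+v}\int_0^\iy\frac{u_1^{-2a}e^{-u_1}\,Y_+(u_1)\,du_1}{u_1+v}.\]
For small $\ga,\dl$ the operator on the right is a contraction in the norm $\sup|Y(u)|/(1+u^{-1/4})$, and $Y_+$ has finite norm. So $Y_+$ is the sum of the Neumann series. The same holds for $Y_-(v)=v^{-2a}e^vw_-(v)$, with $a$ replaced by $-a$.

Let $R(v,u)=\int_X^\iy e^{-\rho v}\,[(I-H^0)^{-1}e^{-u\,\cdot}](\rho)\,d\rho$. For $u,v>0$ the $p$th term of its Neumann series is
\[\kappa^p\int\frac{e^{-X(v+u_1+v_1+\dots+u_p+v_p+u)}\,\prod(v_l/u_l)^{2a}\,du_l\,dv_l}{(v+u_1)(u_1+v_1)(v_1+u_2)\cdots(u_p+v_p)(v_p+u)}.\]
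Applying $-\partial/\partial X$ multiplies the integrand by $(v+u_1)+(v_1+u_2)+\dots+(v_p+u)$. Each of these summands cancels one denominator and splits the integral into two factors. After rescaling, the factors are terms of the Neumann series for $Y_-(Xv)$ and $Y_+(Xu)$. Hence $-\partial R/\partial X=e^{-X(u+v)}Y_+(Xu)\,Y_-(Xv)$, and so
\[(v/u)^{2a}\,R(v,u)=\int_X^\iy w_+(\rho u)\,w_-(\rho v)\,d\rho.\]
By analyticity this holds for $\Re\,u,\Re\,v>0$.

The $k$th term of the Fredholm series for $\det(I-M)$ is $(-1)^k/k!$ times the result of applying $\Lambda_\ga^{u_i}\Lambda_\dl^{v_i}$, $i=1,\dots,k$, to
\[\prod_iA(u_i,v_i)\;\det\big((v_i/u_j)^{2a}R(v_i,u_j)\big).\]
Inserting the formula for $R$ and reversing this step, we obtain
\begin{equation}\label{whit}
\det\,(I-M)=\det\Big(I-\Lambda_\ga^u\Lambda_\dl^v\big[w_+(\rho u)\,w_-(\rho'v)\,A(u,v)\big]\Big),
\end{equation}
where the kernel on the right acts on $L^2(X,\iy)$.

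\head{IV. Asymptotics}

It will be necessary to let $\ph$ vary. For any $\psi$ write $\tilde\psi(s)=1/\psi(-s)$. Call $\psi$ admissible if $\psi(0)=1$ and both $\psi$ and $\tilde\psi$ are analytic and polynomially bounded in a set $\Omega$ consisting of a disc about 0 and a sector about the ray $\arg s=\pi/4$. After shrinking $\Omega$, the function
\[A_\psi(u,v)=\frac{\psi(u)\,\tilde\psi(v)-1}{u+v}\]
is then analytic and polynomially bounded in $\Omega\times\Omega$. By Stirling's formula $\ph$ and all the $\ph_{IJ}$ are admissible.

For $\Phi$ analytic and polynomially bounded in $\Omega$, and at first for $z,z'>-1$, define
\[(\cL_{z,z'}\Phi)(\rho)=\frac1{\Gamma(1+z)\,\Gamma(1+z')}\int_0^{e^{i\pi/4}\iy}w_{z,z'}(\rho u)\,\Phi(u)\,du.\]
This extends to an entire function of $z,z'$. To see it, let $\rho\ge X_0$, substitute $\xi=\rho u$, and split the integral at $|\xi|=r_1$, where $r_1$ is small. The outer part is entire. The inner part is $\sum_p\Phi_p\,\rho^{-p-1}\mu_p$, where $\mu_p$ is the $p$th moment of $w_{z,z'}/\Gamma(1+z)\Gamma(1+z')$ over the inner segment. By (\ref{mellin}), $\mu_p$ is $(1+z)_p(1+z')_p/p!$ minus the outer moment, so it is entire. It is also $O(r_1^p)$, locally uniformly in $z,z'$. The inner part is therefore an integral over the circle $|\xi|=2r_1$. Altogether
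\begin{equation}\label{meas}
(\cL_{z,z'}\Phi)(\rho)=\frac1\rho\int\Phi(\xi/\rho)\,d\mu(\xi),\qquad\int\xi^p\,d\mu(\xi)=\frac{(1+z)_p\,(1+z')_p}{p!},
\end{equation}
where $\mu$ is a complex measure on a circle and a ray, with an exponentially decaying tail. The $\xi$-ray may be turned to any direction in the open right half-plane. So (\ref{meas}) continues in $\rho$ to a sector $|\arg\rho+\pi/4|<\pi/2+\eta_0$ with $\eta_0>0$.

Let $\Delta(z,z';\psi)$ be the determinant, on $L^2(X,\iy)$, of $I$ plus the operator with kernel
\[zz'\,(\cL_{z,z'}^u\,\cL_{-z,-z'}^v\,A_\psi)(\rho,\rho').\]
The kernel is $O(1/\rho\rho')$, so the Fredholm series converges, and $\Delta$ is entire in $z,z'$. Interchanging $u$ and $v$ shows that
\begin{equation}\label{sym}
\Delta(z,z';\psi)=\Delta(-z,-z';\tilde\psi).
\end{equation}
We claim that, for every admissible $\psi$ and every $X>0$,
\begin{equation}\label{borel}
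\Delta(z,z';\psi)=F_+(z,z';\psi).
\end{equation}

Put $\rho=X\tau$, and let $\mu'$ be the measure belonging to $(-z,-z')$. Then
\[\Delta=\sum_{k\ge0}\frac{(zz'/X)^k}{k!}\int\det\Big(A_\psi\Big(\frac{\xi_i}{X\tau_i},\frac{\xi_j'}{X\tau_j}\Big)\Big)
\prod_{i=1}^kd\mu(\xi_i)\,d\mu'(\xi_i')\,\frac{d\tau_i}{\tau_i^2},\]
with each $\tau_i$ running over $(1,\iy)$. This continues $\Delta$ in $X$ to the sector above. Let $L=1+\sum(|\xi_i|+|\xi_i'|)$. As a function of $1/X$, the $k$th integrand, including the factor in front, is analytic for $|1/X|\le1/(CL)$. By Hadamard's inequality it is bounded by
\[\frac{C^kk^{k/2}}{k!}\,\prod_i(1+|\xi_i|)^C(1+|\xi_i'|)^C,\]
both in that disc and for $|X|\ge X_0$ in a closed subsector. Its Taylor remainder after $p$ terms is therefore at most this bound times $(C'L/|X|)^p$. Now $L^p\le p!\,t^{-p}e^{tL}$, and for small $t>0$ the factor $e^{tL}$ is absorbed by the tails of the measures. Integrating and summing over $k$, we find that $\Delta$ has an expansion in powers of $1/X$ whose $p$th remainder is at most $C^{p+1}p!\,|X|^{-p}$.

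The theorem of Watson and Nevanlinna \cite{So} says that an analytic function with such bounds in a half-plane $\Re\,(e^{i\pi/4}X)>X_0$ is equal there to the Borel sum of its expansion along $\arg t=\pi/4$. Since $X_0$ is arbitrary, it remains only to identify the coefficients.

In Frobenius notation $A_\psi(u,v)=\sum s_{(p|p')}[\psi]\,u^pv^{p'}$, and Giambelli's formula says that $s_\lambda=\det(s_{(p_i|p_j')})$ when $\lambda=(p_1,\dots|p_1',\dots)$ \cite[\S I.3]{M}. By (\ref{meas}), the expansion of $\Delta$ is the formal determinant of $I$ plus the product of the matrix $(s_{(p|p')}[\psi])$ with the matrix whose $(p',p)$ entry is
\[\frac{zz'\,(1+z)_p(1+z')_p\,(1-z)_{p'}(1-z')_{p'}}{p!\,p'!\,(p+p'+1)\;X^{p+p'+1}}.\]
The numerator is the product of $(z+j-i)(z'+j-i)$ over the hook $(p|p')$. Moreover
\[\det\Big(\frac1{p_i!\,p_j'!\,(p_i+p_j'+1)}\Big)=\prod_{(i,j)\in\lambda}\frac1{h_{ij}}.\]
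So the Cauchy-Binet formula gives exactly (\ref{F}), and (\ref{borel}) is proved. (Series of the form (\ref{F}) are the hypergeometric tau functions of \cite{OS}.)

We return to (\ref{whit}). The poles of $\ph$ in the right half-plane are the $x_i$, and those of $\tilde\ph$ are the $y_j$. The reflection formula shows that, for $|\arg s|\le\pi/4$, both functions are polynomially bounded away from the poles. It also gives
\begin{equation}\label{res}
\Res_{x_i}\ph=-x_i\,\frac{(c)_i^2}{i!^2},\qquad\Res_{y_j}\tilde\ph=-y_j\,\frac{(c')_j^2}{j!^2}.
\end{equation}
Moving the lower ray onto the upper one replaces $\Lambda_\ga$ by
\[\frac{\sin\pi\ga}\pi\int_0^{e^{i\pi/4}\iy}-\;e^{-i\pi\ga}\sum\Res.\]
This leads us to define, for sequences $t=(t_i)$ and $t'=(t_j')$,
\[L^+_\rho\Phi=\frac{\Gamma(1+\dl)}{\Gamma(\ga)}\,(\cL_{z,z'}\Phi)(\rho)+\sum_it_i\,w_+(\rho x_i)\Res_{x_i}\Phi,\]
\[L^-_\rho\Phi=\frac{\Gamma(1+\ga)}{\Gamma(\dl)}\,(\cL_{-z,-z'}\Phi)(\rho)+\sum_jt_j'\,w_-(\rho y_j)\Res_{y_j}\Phi.\]
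With $L^+$ acting in $u$ and $L^-$ in $v$, let
\[\cD(t,t')=\det\big(I-L^+_\rho L^-_{\rho'}A\big)\quad\text{on }L^2(X,\iy).\]
Then $\cD(0,0)=\Delta(z,z';\ph)$, and (\ref{whit}) is equal to $\cD(t,t')$ with
\begin{equation}\label{tt}
t_i=-e^{-i\pi\ga},\qquad t_j'=-e^{-i\pi\dl}.
\end{equation}

Suppose that $X\ge X_0$, $|t_i|\le e^{(1-\eta)Xx_i}$ and $|t_j'|\le e^{(1-\eta)Xy_j}$. The residues (\ref{res}) grow only polynomially, so the series in $L^\pm$ converge uniformly and the kernel is at most $C/\rho\rho'$. Thus $\cD(t,t')$ is bounded by a constant independent of $t$, $t'$ and $X$. There are two consequences.

First, $\cD$ at the point (\ref{tt}) is real-analytic in $(\ell,a)$ for $\ell>-1/2$ and $|a|<1/2$. Indeed $\ga,\dl>-1$ there, and for bounded $t,t'$ the estimates are locally uniform in a complex neighborhood. The same is true of $Z_\ell$ and of the factor in (\ref{exact}). Hence (\ref{exact}), with $\cD(t,t')$ in place of $\det(I-M)$, holds in this whole range.

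Second, each single $t_i$ or $t_j'$ enters the kernel through a term of rank one, so $\cD$ is affine in each of them. Therefore
\begin{equation}\label{expand}
\cD(t,t')=\sum_{I,J}D_{IJ}\,\prod_It_i\,\prod_Jt_j',\qquad|D_{IJ}|\le C\,e^{-(1-\eta)XE_{IJ}},
\end{equation}
where the bound is Cauchy's inequality. The sum of these bounds is a convergent infinite product, so the expansion converges absolutely at (\ref{tt}). It remains to compute $D_{IJ}$.

\head{V. The exponentially small terms}

We do this first for rational functions
\[\psi(s)=\prod_{j=1}^M(1-s/\mu_j)\Big/\prod_{i=1}^N(1-s/b_i)\]
with distinct zeros and poles. Such a $\psi$ is admissible when no $b_i$ and no $-\mu_j$ lies on the ray $\arg s=\pi/4$. For nonintegral $z,z'$ and integer $k$, let $\beta_k=\Gamma(z+k+1)\,\Gamma(z'+k+1)\,X^{-2k}$. Let $P_k(\mu)$ and $Q_k(b)$ be the Borel sums, along that ray, of
\[\mu^k\,{}_2F_0\Big(-z-k,-z'-k;-\frac1{X\mu}\Big)\quad\text{and}\quad
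\beta_k\,b^{-k-1}\,{}_2F_0\Big(z+k+1,z'+k+1;\frac1{Xb}\Big).\]
Let $W$ be the determinant with columns $k=-N,\dots,M-1$ and rows $Q_k(b_1),\dots,Q_k(b_N)$, $P_k(\mu_1),\dots,P_k(\mu_M)$. With $V(b)=\prod_{i<i'}(b_{i'}-b_i)$, we claim that
\begin{equation}\label{CU}
W=(-1)^{N(N-1)/2}\,V(b)\,V(\mu)\,\beta_{-N}\cdots\beta_{-1}\;\Delta(z,z';\psi).
\end{equation}

By (\ref{borel}), and because Borel summation respects products, it is enough to prove this for the formal series. After division by $\beta_{-N}\cdots\beta_{-1}$, both sides are power series in $1/X$ whose coefficients are polynomials in $z,z'$ and rational in the $b_i$ and $\mu_j$. So we may assume that $z=n$ is an integer with $n\ge N$, that $z'>n$, and that the $b_i$ are negative. (Reduction to this case is a familiar device in the theory of $z$-measures \cite{BOl1}.)

Let $\langle\cdot\rangle$ be the average in the $n$-point Laguerre unitary ensemble with weight $\omega(u)=u^{z'-n}e^{-Xu}$. Andr\'eief's identity gives
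\[\langle s_\lambda(u_1,\dots,u_n)\rangle=\prod_{(i,j)\in\lambda}\frac{(n+j-i)(z'+j-i)}{h_{ij}X}.\]
So by Cauchy's identity $F(n,z';\psi)$ is the asymptotic expansion of $\langle\prod\psi(u_l)\rangle$. On the other hand, let $\pi_k$ be the monic orthogonal polynomials for $\omega$. The formula of Fyodorov and Strahov \cite{FS,BDS} states that
\[\Big\langle\prod_l\frac{\prod_j(\mu_j-u_l)}{\prod_i(b_i-u_l)}\Big\rangle
=\frac{(-1)^{N(N-1)/2}}{V(b)\,V(\mu)\prod_{k=-N}^{-1}\|\pi_{n+k}\|^2}\;
\det\begin{pmatrix}\displaystyle\int\frac{\pi_{n+k}(u)\,\omega(u)}{b_i-u}\,du\\[2ex]\pi_{n+k}(\mu_j)\end{pmatrix},\]
with the same columns as in $W$. For our weight $\pi_{n+k}(\mu)=\mu^nP_k(\mu)$ and $\|\pi_{n+k}\|^2=\beta_kX^{-z-z'-1}$. The integral has the same expansion as $X^{-z-z'-1}b_i^{-n}Q_k(b_i)$. This proves (\ref{CU}).

Now let the pole $b=b_N$ lie just below the ray. Denote by $\partial_b$ the operation of continuing a function of $b$ from above the ray to this position, and subtracting its actual value there. On an integral over the ray, $\partial_b$ produces $2\pi i$ times the residue at $b$. By (\ref{meas}),
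\[Q_k(b)=\beta_k\,X\,b^{-k}\,\big(\cL_{z+k,z'+k}\,(b-u)^{-1}\big)(X).\]
The classical expansion of $U$ gives $w_{z+k,z'+k}(Xb)=(Xb)^{z+z'+2k}e^{-Xb}\,b^{-k}P_k(b)$. Hence
\[\partial_bQ_k(b)=-2\pi i\,X^{z+z'+1}\,b^{z+z'}\,e^{-Xb}\,P_k(b).\]
Thus $\partial_b$ turns the last $Q$-row of $W$ into a $P$-row, that is, it turns a pole into a zero.

Mark with a star the quantities belonging to $(z-1,z'-1)$. Then
\[P_k(\mu)=\mu^{-1}P^*_{k+1}(\mu),\qquad Q_k(b)=X^2\,b\,Q^*_{k+1}(b),\qquad\beta_k=X^2\beta^*_{k+1}.\]
So the new determinant is again of the form (\ref{CU}), for the function $\psi(s)(1-s/b)^2$. Divided by the coefficient of $\Delta$ in (\ref{CU}), it equals
\[\frac{\prod_j(1-b/\mu_j)}{b\,\beta_{-1}\prod_{i<N}(1-b/b_i)}\;\Delta^*=-\frac{\Res_b\psi}{b^2\,\Gamma(z)\,\Gamma(z')\,X^2}\;\Delta^*,\]
where $\Delta^*=\Delta(z-1,z'-1;\psi(s)(1-s/b)^2)$. In terms of $\ga$ and $\dl$ the result is
\begin{equation}\label{jump}
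\partial_b\,\Delta(z,z';\psi)=-2i\sin\pi\ga\;\frac{\Gamma(1+\ga)}{\Gamma(\dl)}\;X^{\dl-\ga-1}\,b^{\dl-\ga-2}\,e^{-Xb}\,\Res_b\psi\;\,\Delta^*.
\end{equation}
Note that $\Delta^*$ belongs to the parameters $(\ga+1,\dl-1)$. By (\ref{sym}) there is a corresponding formula for a pole $y$ of $\tilde\psi$. In it $\ga$ and $\dl$ are interchanged, the residue is that of $\tilde\psi$, and $\Delta^*$ is replaced by $\Delta(z+1,z'+1;\psi(s)(1+s/y)^{-2})$.

These are identities between analytic functions of all the zeros and poles, so they can be iterated. Suppose that $x_i$ ($i\in I$) are among the poles of $\psi$ and $y_j$ ($j\in J$) are among those of $\tilde\psi$, for the moment in arbitrary positions just below the ray. Define $\cD$ and $D_{IJ}$ as before, with $A_\psi$ in place of $A$ and with only these residues included. Continuing $x_i$ across the ray changes $t_i$ from 0 to $2i\sin\pi\ga$, and continuing $y_j$ changes $t_j'$ from 0 to $2i\sin\pi\dl$. Since $\cD$ is affine in each variable,
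\[\prod_I\partial_{x_i}\prod_J\partial_{y_j}\;\Delta=(2i\sin\pi\ga)^{|I|}\,(2i\sin\pi\dl)^{|J|}\,D_{IJ}.\]

We evaluate the left side by $m$ applications of (\ref{jump}) and its companion. Each application contributes a minus sign, and reverses the signs of both sines in all later ones. The total sign is therefore $(-1)^{m(m+1)/2}$. The gamma functions and the powers of $X$ telescope. The factors $(1-s/x_i)^2$ and $(1+s/y_j)^{-2}$ enter the later residues and build up a squared Cauchy product. We obtain
\begin{align*}
D_{IJ}={}&(-1)^{m(m+1)/2}\,\frac{G(1+\ga+d)\,G(1+\dl-d)}{G(1+\ga)\,G(1+\dl)}\;X^{-d^2+(\dl-\ga)d}\,e^{-XE_{IJ}}\\
&\times\frac{\prod_{i<i'}(x_{i'}-x_i)^2\prod_{j<j'}(y_{j'}-y_j)^2}{\prod_{i,j}(x_i+y_j)^2}\;
\prod_Ix_i^{\dl-\ga-2d}\Res_{x_i}\psi\;\prod_Jy_j^{\ga-\dl+2d}\Res_{y_j}\tilde\psi\\
&\times\Delta(z-d,z'-d;\psi_{IJ}),
\end{align*}
where $\psi_{IJ}$ is formed from $\psi$ as $\ph_{IJ}$ was from $\ph$. We assumed that $\ga$ and $\dl$ are not integers, but by continuity the formula holds for all $\ga,\dl>-1$. Both sides are analytic in the positions of the poles as long as these stay below the ray in the right half-plane. So the formula holds at the original real points $x_i=c+i$ and $y_j=c'+j$.

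To pass from rational functions to $\ph$ we use the partial products of
\[\ph(s)=\prod_{k\ge0}\frac{(1+s/y_k)\,(1-s/(k+1))}{(1-s/x_k)\,(1+s/(k+1))}.\]
As in Section III, their logarithmic derivatives are uniformly $O(1/(1+|s|))$ on $\pm\Omega$. They therefore obey uniform polynomial bounds there. They converge to $\ph$, and so do their residues at each fixed pole. By dominated convergence in the Fredholm series, the formula for $D_{IJ}$ holds with $\psi=\ph$.

Finally we insert (\ref{res}) and (\ref{tt}), whose minus signs cancel, and use $x_i+y_j=i+j+1$ and (\ref{borel}). The term of (\ref{expand}) indexed by $I,J$ becomes $T^+_{IJ}$. Together with (\ref{exact}) and the bound in (\ref{expand}), this proves the Theorem with the upper sign. Since $Z_\ell$ is real, the case of the lower sign is its complex conjugate.

\end{document}
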